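\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,enumitem,hyperref}
\setlist{topsep=2pt,itemsep=1pt,leftmargin=5ex}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\tO}{\widetilde O}
\newcommand{\hF}{\widehat F}
\newcommand{\hp}{\widehat p}
\newcommand{\eps}{\varepsilon}

\title{Optimal Regret and ROI Violation\\ for Online Autobidding in First-price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A value-maximizing bidder in repeated first-price auctions must learn the competition while respecting a return-on-investment (ROI) constraint. For a bidder who sees only wins and losses, Deng, Li, Tang and Zhang obtained regret and ROI violation $\tO(T^{3/4})$ against the optimal randomized strategy. Later work reached $\tO(T^{2/3})$ under Lipschitz and Slater assumptions. We obtain $O(T^{2/3})$ for both quantities, with neither assumption and no logarithmic factor, and we prove that this is optimal. We also determine the cost of asking for less violation. If the violation may not exceed $V$ and the instance has Slater slack $\beta\ge0$, the minimax regret is $\widetilde\Theta\big(T/(1+\sqrt V+(\beta T)^{1/3})\big)$ with bandit feedback, for $V\lesssim T^{2/3}$, and $\widetilde\Theta\big(T/(1+V+\sqrt{\beta T})\big)$ with full feedback, for $V\lesssim\sqrt T$. The algorithms do not know $\beta$, and they respect the limit $V$ at all times on every sample path.
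\end{abstract}

\section{Introduction}

An \emph{autobidder} buys ad impressions for an advertiser in a long sequence of auctions. Its usual task is to collect as much value as possible while keeping the ratio of value to spending above a target. In a first-price auction the right bid depends on the distribution of competing bids, which has to be learned. Mistakes made while learning have two costs: value that is missed (\emph{regret}), and spending that the collected value does not cover (\emph{ROI violation}).

Deng, Li, Tang and Zhang~\cite{DLTZ} studied this problem against the optimal randomized strategy in hindsight. Over $T$ rounds they bound both costs by $\tO(\sqrt T)$ when the competing bid is revealed after each auction (\emph{full feedback}), and by $\tO(T^{3/4})$ when only the outcome is revealed (\emph{bandit feedback}). They left open whether $T^{2/3}$ is attainable in the second case. Hu et al.~\cite{Hu} have since proved $\tO(T^{2/3})$ bounds in a contextual model. Their result needs a Lipschitz CDF for the competing bid and Slater's condition, which says that some strategy meets the constraint with a margin $\beta>0$ per round.

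These results treat the two costs alike. An advertiser, however, may tolerate much less violation than regret, or none at all. This leads to the question we study: \emph{what is the smallest possible regret for a given limit on the ROI violation?}

\paragraph{Our results.}
We answer the question in the model of~\cite{DLTZ}, for arbitrary distributions of values and competing bids.
\begin{itemize}
\item \emph{The optimal bandit rate.} Regret and violation can both be made $O(T^{2/3})$, without Slater's condition and without logarithmic factors (Theorem~\ref{thm:bandit}). No algorithm makes both $o(T^{2/3})$ (Proposition~\ref{prop:lower}).
\item \emph{The optimal tradeoff.} Suppose the violation is limited to $V$ and the slack is at least $\beta\in[0,1/16]$. For an absolute constant $c>0$, the minimax regret is (Theorem~\ref{thm:minimax})
\begin{align*}
&\widetilde\Theta\Big(\frac{T}{1+V+\sqrt{\beta T}}\Big)&&\text{with full feedback, for }0\le V\le c\sqrt T,\\
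&\widetilde\Theta\Big(\frac{T}{1+\sqrt V+(\beta T)^{1/3}}\Big)&&\text{with bandit feedback, for }0\le V\le cT^{2/3}.
\end{align*}
For example, with no assumption on the slack, violation $T^{1/3}$ costs regret $T^{2/3}$ with full feedback and $T^{5/6}$ with bandit feedback.
\item \emph{Exact ROI constraints.} With $V=0$ and bandit feedback, the regret is $O(T^{2/3}\beta^{-1/3}\log(4/\beta))$ whenever $\beta\ge T^{-1/2}$ (Theorem~\ref{thm:exact}). For fixed $\beta\in(0,1/16]$ this is optimal up to a constant.
\end{itemize}
Our algorithms bound the realized violation after every round with probability one. Our lower bounds apply even to algorithms that bound only the expected violation at the end. In the general tradeoff a polylogarithmic gap remains, and we do not treat budget constraints.

\paragraph{Technique overview.}
Like~\cite{FPW,DLTZ}, we maximize a Lagrangian in each round and update its multiplier multiplicatively. Without Slater's condition the multiplier has no constant upper bound, and it magnifies every additive error in the constraint. We therefore split each error into two parts. A \emph{relative} error of order $1/K$ costs only $O(T/K)$ regret, however large the multiplier is. The remaining \emph{additive} error is charged to the violation and never meets the multiplier.

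To keep the additive part small, we let the bidder use a finely spaced bid only when it is close to her value. There are many such bids, but a mistake at one of them hardly affects the constraint. When bids are weighted by their possible effect, each scale of the grid has total weight about $K$. With bandit feedback, learning one bid to relative accuracy $1/K$ causes total additive error about $K$. The result is violation about $K^2$ and regret $T/K$. To avoid logarithmic factors, we use estimates that are optimistic only on average, and we show that this suffices even though the multiplier depends on the same data.

The lower bounds use instances in which cheap wins are rare but pay for many wins at a price just above the value. A small relative loss on the rare wins then forfeits the same fraction of the whole reward, unless the bidder violates the constraint.

\subsection{Related Work}

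The closest papers are~\cite{DLTZ,Hu}. The model of Hu et al.\ has contexts and unobserved values, which we do not consider. Feng, Padmanabhan and Wang~\cite{FPW}, building on Balseiro, Lu and Mirrokni~\cite{BLM}, obtained $\tO(\sqrt T)$ bounds for truthful auctions. We take two ideas from them: the multiplicative dual update with its analysis (Lemma~\ref{lem:dual} is a variant of their lemmas), and the use of an initial phase that saves up slack. Aggarwal, Fikioris and Zhao~\cite{AFZ} compete with Lipschitz bidding functions in non-truthful auctions. Given positive slack, they satisfy budget and ROI constraints exactly, with regret $\tO(\sqrt T)$ under full feedback and $\tO(T^{3/4})$ under bandit feedback. Their $\Omega(T^{2/3})$ lower bound uses a budget and no ROI constraint, so we prove one for the present model. Both their construction and ours adapt that of Kleinberg and Leighton~\cite{KL}.

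For truthful auctions, Vaze and Sinha~\cite{VS} showed that an exact ROI constraint forces linear regret in the worst case, and that regret plus violation is $\Omega(\sqrt T)$. They asked for the smallest regret when violation $O(T^\alpha)$ is allowed. Theorem~\ref{thm:minimax} answers the first-price version of this question for $\alpha<1/2$ with full feedback and for $\alpha<2/3$ with bandit feedback. Upper bounds without Slater's condition are also known in other models of constrained learning~\cite{SS,YLL}.

Without constraints, Balseiro et al.~\cite{BGMMS} obtained $\tO(T^{2/3})$ bandit regret by sharing the observations of a bid across values, as we do. Guarantees that adapt to the scale of a price appear in Bubeck et al.~\cite{BDHN}. Absorbing relative errors by tightening a constraint is familiar from bandits with knapsacks~\cite{AD}. Our bandit estimator removes logarithms by lowering its confidence level as data accumulate, an idea from the MOSS algorithm of Audibert and Bubeck~\cite{AB}.

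\section{Preliminaries}

There are $T$ rounds. In round $t$ the bidder sees a value $v_t\in[0,1]$ and chooses a bid $b_t\in[0,1]$. The highest competing bid is $d_t\in[0,1]$. With $x_t=\one\{b_t\ge d_t\}$, she receives $v_tx_t$ and pays $b_tx_t$. The values have distribution $H$, the competing bids have CDF $F$, and all of these variables are independent. The bidder knows $T$ but neither $F$ nor $H$. As in~\cite{DLTZ}, the target ratio is normalized to one.

We write $\log$ for the base-two logarithm and $y^+=\max\{y,0\}$. All implied constants are absolute, and $\tO$ and $\widetilde\Theta$ hide only powers of $\log T$. We assume throughout that $T$ exceeds a large absolute constant.

\paragraph{Benchmark and regret definitions.}
Call a joint law $\pi$ of $(v,b)\in[0,1]^2$ \emph{feasible} if $v\sim H$ and $\E_\pi[(v-b)F(b)]\ge0$. Define
\[
\opt=\sup_{\pi\text{ feasible}}\E_\pi[vF(b)],\qquad
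\Reg_n=n\cdot\opt-\E\sum_{t\le n}v_tx_t,\qquad
\Delta_n=\sum_{t\le n}(b_t-v_t)x_t .
\]
The random variable $\Delta_n$ is the ROI violation after $n$ rounds. The \emph{slack} of the instance is
\[
\beta(F,H)=\E_{v\sim H}\max_{b\in[0,v]}(v-b)F(b).
\]
The maximum exists because $F$ is upper semicontinuous. Slater's condition is $\beta(F,H)>0$.

The benchmark of~\cite{DLTZ} is the best randomized strategy that knows $F$ and the whole value sequence and meets the constraint in expectation. The value and bid of such a strategy in a uniformly random round form a feasible law, so its expected reward is at most $T\cdot\opt$. When $H$ is a point mass the two benchmarks agree, since a feasible law can be played in every round. Our lower bounds use a point mass. Hence all our results also hold for the regret of~\cite{DLTZ}.

\paragraph{The feedback models.}
After round $t$ the bidder observes $d_t$ under \emph{full feedback}, and only $x_t$ under \emph{bandit feedback}.

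\section{Competing with the Optimal Randomized Strategy}\label{sec:core}

This section reduces bidding to the estimation of $F$. Fix integers $20\le K\le T$ and $J\ge0$. Omitted proofs are in Appendix~\ref{app:core}.

\subsection{Discretizing the Bids}

A small additive change to the bids can destroy almost all of the reward.

\begin{example}[Sensitivity to rounding]
Let $v=1/2$ always, and let $q>0$ be small. The competing bid is $0$ with probability $2q$ and $1/2+q$ otherwise. Bidding $0$ gains $q$ for the constraint in expectation, and bidding $1/2+q$ loses $q$. The even mixture is feasible and earns more than $1/4$. If the high bid is rounded up by $h\gg q$, a feasible mixture can use it with probability at most $q/(2q+h)$.
\end{example}

We therefore round a bid with an error proportional to its distance from the value, down to a finest spacing $h$.

\begin{definition}[Menus, weights and adjusted margin]
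For $0\le j\le J$, let $G_j$ be the set of multiples of $2^{-j}/K$ in $[0,1]$. Put $G=G_J$ and $h=2^{-J}/K$. The menu at value $v$ and the adjusted margin are
\[
A(v)=\bigcup_{j=0}^J\{b\in G_j:|v-b|\le2^{1-j}\},\qquad
s(v,b)=v-b-\frac{13}{K}|v-b|+2h .
\]
The weight of a bid is $m(b)=1$ for $b\in G_0$, and $m(b)=2^{1-j}$ for $b\in G_j\setminus G_{j-1}$.
\end{definition}

Note that $0\in A(v)$, $s(v,0)\ge0$ and $|s|\le2$.

\begin{lemma}\label{lem:menu}
\begin{enumerate}[label=(\alph*)]
\item Every $b\in A(v)$ has $|v-b|\le m(b)$. Moreover, $\sum_{b\in G}m(b)\le2K(J+1)$ and $\sum_{b\in G}m(b)^2\le4K$.
\item For all $v,b\in[0,1]$ there is a bid $b^\uparrow\in A(v)$, a measurable function of $(v,b)$, such that $b^\uparrow\ge b$ and $s(v,b^\uparrow)\ge v-b-\frac{17}{K}|v-b|$.
\end{enumerate}
\end{lemma}

\subsection{Autobidding Algorithm for a Given Estimator}

An \emph{estimator} computes a function $\hF_t:G\to[0,1]$ from the rounds before $t$. This function need not be monotone. Algorithm~\ref{alg:core} uses it in place of $F$.

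\begin{algorithm}[ht]
\caption{Bidding with an estimator}\label{alg:core}
\begin{algorithmic}[1]
\REQUIRE Parameters $K,J$, an estimator, and a cap $B\ge1$. Set $\lambda_1=1$.
\FOR{$t=1$ to $T$}
\STATE If $\Delta_{t-1}>B-1$, bid $0$ in this and all later rounds.
\STATE Observe $v_t$ and submit the smallest $b_t\in\arg\max_{b\in A(v_t)}\big(v_t+\lambda_ts(v_t,b)\big)\hF_t(b)$.
\STATE Set $g_t=s(v_t,b_t)\hF_t(b_t)$ and $\lambda_{t+1}=\lambda_t\exp(-g_t/K)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

A round examines $O(K(J+1))$ bids. The \emph{uncapped run} is the run with $B=\infty$. For that run, define the relative shortfall and the excess error by
\[
Z_t(b)=\Big(1-\frac{\hF_t(b)}{F(b)}\Big)^+,\qquad
\delta_t=\Big(|\hF_t(b_t)-F(b_t)|-\frac6KF(b_t)\Big)^+,
\]
where $Z_t(b)=0$ if $F(b)=0$.

\begin{definition}
An estimator is $(R_0,V_0)$-accurate if, for all $F$ and $H$, the uncapped run satisfies:
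\begin{enumerate}[label=(E\arabic*),leftmargin=7ex]
\item $\E Z_t(b)\le1/K$ for every $t\le T$ and $b\in G$;
\item $\E\sum_{t\le T}\delta_t\le R_0$;
\item $\Pr\big[\sum_{t\le T}m(b_t)\delta_t>V_0\big]\le4/K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:core}
Run Algorithm~\ref{alg:core} with an $(R_0,V_0)$-accurate estimator and a cap
\[
B\ge2V_0+2hT+2K\ln(T+1)+1 .
\]
Then for every $n\le T$ we have $\Delta_n\le B$ surely, and $\Reg_n\le R_0+2K+55T/K$.
\end{proposition}

\begin{proof}
A round raises the violation by at most $1$, and bidding $0$ never raises it. So $\Delta_n\le B$. We bound the regret in three steps. The first two concern the uncapped run, for which we write $r_t=v_t\hF_t(b_t)$.
\begin{itemize}
\item \textbf{Step 1 -- Compare the Lagrangian with the benchmark (Lemma~\ref{lem:lagr}).} In every round, $\E[r_t+\lambda_tg_t]\ge\opt-36/K$.
\item \textbf{Step 2 -- Control the multiplier (Lemma~\ref{lem:dual}).} We have $\sum_{t\le n}\lambda_tg_t\le2K+8T/K$. Also $v_tF(b_t)\ge r_t-6/K-\delta_t$. By Step 1 and (E2), the uncapped run has regret at most $R_0+2K+50T/K$.
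\item \textbf{Step 3 -- Show that the cap is rarely reached (Lemma~\ref{lem:viol}).} With probability at least $1-5/K$, the uncapped run has $\Delta_t\le B-1$ for all $t$. On this event the two runs coincide. So the cap adds at most $5T/K$ to the regret.\qedhere
\end{itemize}
\end{proof}

\section{Autobidding Algorithm with Full Feedback}\label{sec:full}

\paragraph{Algorithm description.}
Take an integer $20\le K\le\sqrt T/\log T$ and set $J=\lceil\log(T/K^2)\rceil$. Let $\hF_1=1$ and
\begin{equation}\label{eq:fullest}
\hF_{n+1}(b)=\min\Big\{1,\ \frac{K+\sum_{t\le n}\one\{d_t\le b\}}{n}\Big\}\qquad(n\ge1).
\end{equation}
Run Algorithm~\ref{alg:core} with the cap $B_{\rm full}(K)=CK\log^2T$. Here and in the next section, $C$ is a sufficiently large absolute constant.

\paragraph{Algorithm performance.}
The parameter $K$ trades regret against violation.

\begin{theorem}\label{thm:full}
For all $F$, $H$ and $n\le T$, this algorithm has $\Reg_n=O(T/K)$, and $\Delta_n\le B_{\rm full}(K)$ surely.
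\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fullest}, the estimator is $(R_0,V_0)$-accurate with $R_0,V_0=O(K\log^2T)$. Since $hT\le K$, the cap meets the requirement of Proposition~\ref{prop:core}. The regret bound follows because $K\log^2T\le T/K$.
\end{proof}

\section{Autobidding Algorithm with Bandit Feedback}\label{sec:bandit}

\paragraph{Algorithm description.}
Take an integer $20\le K\le T^{1/3}$ and set
\[
\Lambda=K+\log^2T,\qquad J=\Big\lceil\log\max\Big\{1,\frac{T}{K^2\Lambda}\Big\}\Big\rceil .
\]
For $0\le i\le I:=\lfloor\log K\rfloor-1$, let $\eta_i=2^i/K$ and $a_i=(i+1)/\eta_i$. Suppose that before round $t$ the bid $b$ has been submitted $n$ times and has won $W_n$ times. We set $\hF_t(b)=\hp_n$, where $\hp_0=1$ and
\begin{equation}\label{eq:index}
\hp_n=\min\Big\{1,\ \min_{0\le i\le I}\frac{W_n+a_i}{(1-\eta_i)\,n}\Big\}\qquad(n\ge1).
\end{equation}
Run Algorithm~\ref{alg:core} with the cap
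\[
B_{\rm bandit}(K)=CK(K+\log^2T)\log(2T/K^3).
\]
There is no separate exploration phase. The $i$-th term in~\eqref{eq:index} is an upper confidence bound of relative precision $\eta_i$. The finest terms may fail with constant probability, but they typically fail by a relative amount of only $O(1/K)$, which (E1) permits.

\paragraph{Algorithm performance.}
The next theorem improves the $\tO(T^{3/4})$ bounds of~\cite[Theorem 5.1]{DLTZ}.

\begin{theorem}\label{thm:bandit}
For all $F$, $H$ and $n\le T$, this algorithm has $\Reg_n=O(T/K)$, and $\Delta_n\le B_{\rm bandit}(K)$ surely. In particular, $K=\lfloor T^{1/3}\rfloor$ gives
\[
\Reg_T=O(T^{2/3})\qquad\text{and}\qquad\max_{n\le T}\Delta_n=O(T^{2/3})\ \text{ on every sample path.}
\]
\end{theorem}

\begin{proof}
Give each $b\in G$ its own sequence of independent Bernoulli$(F(b))$ variables, independent of the values and of the other sequences. Let the $n$-th entry be the outcome of the $n$-th submission of $b$. This standard representation~\cite[Chapter 4]{LS} does not change the law of the run. The lemmas used below are in Appendix~\ref{app:bandit}.
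\begin{itemize}
\item \textbf{Step 1 -- Optimism on average (Lemma~\ref{lem:optimism}).} For $p=F(b)>0$ we have $\E\sup_n(1-\hp_n/p)^+\le1/K$. This gives (E1).
\item \textbf{Step 2 -- The total error of one bid (Lemma~\ref{lem:error}).} With $p=F(b)$, put
\[
X_b=\sum_{n=0}^{T-1}\big(|\hp_n-p|-6p/K\big)^+ .
\]
Then $\E X_b^2\le(C_1\Lambda)^2$ for an absolute constant $C_1$. The variables $X_b$ are independent, since each depends only on its own sequence.
\item \textbf{Step 3 -- Sum over the bids.} Each pair $(b,n)$ is used in at most one round. Hence $\sum_t\delta_t\le\sum_bX_b$ and $\sum_tm(b_t)\delta_t\le\sum_bm(b)X_b$. So (E2) holds with $R_0=C_1\Lambda|G|$. By Lemma~\ref{lem:menu}(a), the sum $\sum_bm(b)X_b$ has mean at most $2C_1\Lambda K(J+1)$ and variance at most $4K(C_1\Lambda)^2$. Chebyshev's inequality at deviation $C_1\Lambda K$ gives (E3) with $V_0=3C_1\Lambda K(J+1)$.
\end{itemize}
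The choice of $J$ gives
\[
hT\le K\Lambda,\qquad |G|\le4K+\frac{4T}{K\Lambda},\qquad J+1\le2\log(2T/K^3).
\]
Thus the cap meets the requirement of Proposition~\ref{prop:core}, and the regret is $O(K\Lambda+T/K)$. Finally, $K\Lambda=O(T^{2/3})=O(T/K)$.
\end{proof}

\section{Optimal Tradeoff between Regret and ROI Violation}\label{sec:tradeoff}

We now treat both feedback models together. Let $\mu=1$ for full feedback and $\mu=2$ for bandit feedback. Call $K$ \emph{admissible} if it lies in the range of Section~\ref{sec:full} or Section~\ref{sec:bandit}, respectively, and write $B(K)$ for the corresponding cap. Define
\[
Q(V,\beta)=1+V^{1/\mu}+(\beta T)^{1/(\mu+1)} .
\]
Omitted proofs are in Appendix~\ref{app:tradeoff}.

\subsection{Autobidding Algorithm for a Prescribed Violation}

\paragraph{Algorithm description.}
Algorithm~\ref{alg:save} first bids below the value to build a reserve. It stops when the reserve and the allowance $V$ together cover a run whose regret is comparable to the time already spent. This rule needs no estimate of the slack.

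\begin{algorithm}[ht]
\caption{Bidding with violation at most $V$}\label{alg:save}
\begin{algorithmic}[1]
\REQUIRE An allowance $V\ge0$.
\FOR{$n=0$ to $T-1$}
\IF{some admissible $K$ has $T/K\le n$ and $B(K)\le V-\Delta_n$}
\STATE Take the smallest such $K$. Play the first $T-n$ rounds of a fresh copy of the algorithm of Section~\ref{sec:full} or~\ref{sec:bandit}, and stop.
\ENDIF
\STATE \emph{Saving round:} draw $j\ge1$ with probability $\frac1{j(j+1)}$ and bid $(v_{n+1}-2^{-j})^+$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Algorithm performance.}
The case $V=0$ enforces the ROI constraint exactly.

\begin{theorem}\label{thm:exact}
Let $0\le V\le T^{\mu/(\mu+1)}$ and $\beta=\beta(F,H)$. Algorithm~\ref{alg:save} has $\Delta_n\le V$ surely for all $n\le T$, and
\[
\Reg_T=O\big(T\log^4T/Q(V,\beta)\big).
\]
With bandit feedback and $\beta\ge T^{-1/2}$, it also has $\Reg_T=O\big(T^{2/3}\beta^{-1/3}\log(4/\beta)\big)$.
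\end{theorem}

\subsection{Matching Lower Bounds}

\begin{proposition}\label{prop:lower}
Let $H$ be the point mass at $1/2$, let $q\in[1/T,1/8]$, and put $c_0=1/1728$. For every algorithm there is a CDF $F$ with $\beta(F,H)\ge q/2$ such that
\[
\Reg_T+\frac{\E\Delta_T}{4q}\ \ge\ \frac{c_0T}{(qT)^{1/(\mu+1)}} .
\]
\end{proposition}

Taking $q=1/8$ and $\mu=2$ shows that the $O(T^{2/3})$ bound of Theorem~\ref{thm:bandit} is optimal. Other choices of $q$ give the whole tradeoff.

Consider the algorithms that have $\E\Delta_T\le V$ on every instance with slack at least $\beta$. Let $R^*(V,\beta)$ be the infimum, over these algorithms, of the worst-case regret on those instances.

\begin{theorem}\label{thm:minimax}
For $0\le\beta\le1/16$ and $0\le V\le\frac{c_0}2T^{\mu/(\mu+1)}$,
\[
\Omega\Big(\frac{T}{Q(V,\beta)}\Big)\ \le\ R^*(V,\beta)\ \le\ O\Big(\frac{T\log^4T}{Q(V,\beta)}\Big).
\]
\end{theorem}

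\begin{proof}
The upper bound follows from Theorem~\ref{thm:exact}, since $Q$ increases with $\beta$. For the lower bound, define $q$ by
\[
qT=\max\big\{1,\ 2\beta T,\ (V/(2c_0))^{(\mu+1)/\mu}\big\}.
\]
The hypotheses give $q\in[1/T,1/8]$. The instance of Proposition~\ref{prop:lower} has slack at least $q/2\ge\beta$, so $\E\Delta_T\le V\le2c_0(qT)^{\mu/(\mu+1)}$ on it. Therefore $\Reg_T\ge\frac{c_0}2T(qT)^{-1/(\mu+1)}$. It remains to note that $(qT)^{1/(\mu+1)}=O(Q(V,\beta))$.
\end{proof}

\appendix

\section{Missing Proofs in Section~\ref{sec:core}}\label{app:core}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
(a) Suppose $b$ enters $A(v)$ through level $j$. The first level $j'$ that contains $b$ has $j'\le j$. So $|v-b|\le\min\{1,2^{1-j'}\}=m(b)$. Next, $|G_0|=K+1$ and $|G_j\setminus G_{j-1}|=K2^{j-1}$. Hence
\[
\sum_bm(b)=K+1+KJ,\qquad\sum_bm(b)^2=K+1+K\sum_{j=1}^J2^{1-j}\le4K .
\]

(b) Let $j\in\{0,\dots,J\}$ be the largest index with $|v-b|\le2^{-j}$. Let $b^\uparrow$ be the smallest point of $G_j$ that is at least $b$. Then $b^\uparrow-b\le2^{-j}/K$, so $|v-b^\uparrow|\le2^{1-j}$ and $b^\uparrow\in A(v)$. If $j<J$ then $2^{-j}<2|v-b|$, and if $j=J$ then $2^{-j}/K=h$. In both cases $b^\uparrow-b\le2|v-b|/K+h$. Since $s(v,\cdot)$ is $2$-Lipschitz,
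\[
s(v,b^\uparrow)\ge s(v,b)-\tfrac4K|v-b|-2h=v-b-\tfrac{17}K|v-b|.\qedhere
\]
\end{proof}

The next three lemmas concern the uncapped run. Let
\[
\Psi_t(v)=\max_{b\in A(v)}\big(v+\lambda_ts(v,b)\big)\hF_t(b).
\]
The bid $0$ shows that $\Psi_t\ge0$. By the choice of $b_t$, we have $r_t+\lambda_tg_t=\Psi_t(v_t)$.

\begin{lemma}\label{lem:lagr}
Under (E1), $\E[r_t+\lambda_tg_t]\ge\opt-36/K$.
\end{lemma}

\begin{proof}
Fix a feasible $\pi$, and put $\rho=\E_\pi[vF(b)]\le1$ and $\kappa=17/K<1$. Condition on the rounds before $t$, which fixes $\lambda=\lambda_t$ and $\hF_t$. For a pair $(v,b)$ define
\[
Y=\big(v+\lambda(v-b)\big)^+F(b),\qquad Z=Z_t(b^\uparrow)\in[0,1].
\]
We claim that
\begin{equation}\label{eq:pointwise}
\Psi_t(v)\ge(1-\kappa)(1-Z)Y-\kappa .
\end{equation}
This is clear if $Y=0$, so let $Y>0$. If $b\le v$ then $\lambda|v-b|F(b)\le Y$, and if $b>v$ then $\lambda|v-b|<v\le1$. In both cases $\lambda|v-b|F(b)\le Y+1$. Also $\hF_t(b^\uparrow)\ge(1-Z)F(b^\uparrow)\ge(1-Z)F(b)$. Using $\Psi_t\ge0$ and Lemma~\ref{lem:menu}(b),
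\[
\Psi_t(v)\ge\big(v+\lambda(v-b)-\kappa\lambda|v-b|\big)^+(1-Z)F(b)\ge(1-Z)\big(Y-\kappa(Y+1)\big).
\]
This proves~\eqref{eq:pointwise}.

Let $P=\E_\pi[(v-b)^+F(b)]$ and $\bar Z=\E_\pi[Z(v-b)^+F(b)]/P\in[0,1]$, with $\bar Z=0$ if $P=0$. We have
\[
\lambda(v-b)^+F(b)\le Y\le1+\lambda(v-b)^+F(b).
\]
It follows that $\E_\pi[ZY]\le\E_\pi Z+\lambda P\bar Z\le\E_\pi Z+\bar Z\,\E_\pi Y$. Feasibility gives $\E_\pi Y\ge\rho$. Therefore
\[
\E_\pi[(1-Z)Y]\ge(1-\bar Z)\E_\pi Y-\E_\pi Z\ge\rho-\bar Z-\E_\pi Z .
\]
The value $v_t$ has law $H$ and is independent of the past. So~\eqref{eq:pointwise} gives
\[
\E[\Psi_t(v_t)\mid\text{past}]\ge\rho-2\kappa-\bar Z-\E_\pi Z .
\]
Both $\E_\pi Z$ and $\bar Z$ (when $P>0$) are averages of the numbers $Z_t(a)$, $a\in G$. The weights in these averages are deterministic; in particular they do not involve $\lambda_t$. By (E1), each average has expectation at most $1/K$. Take expectations, and then the supremum over $\pi$.
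\end{proof}

\begin{lemma}\label{lem:dual}
For every $n\le T$, surely, $\sum_{t\le n}\lambda_tg_t\le2K+8T/K$ and $-\sum_{t\le n}g_t\le K\ln(T+1)$.
\end{lemma}

\begin{proof}
We have $|g_t|\le2$ and $\lambda_tg_t\ge-r_t\ge-1$. Thus $\lambda_tg_t^2\le2|\lambda_tg_t|\le2\lambda_tg_t+4$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\[
\lambda_{t+1}-\lambda_t\le-\frac{\lambda_tg_t}K+\frac{\lambda_tg_t^2}{K^2}\le-\frac1K\Big(1-\frac2K\Big)\lambda_tg_t+\frac4{K^2}.
\]
Sum over $t\le n$. The first claim follows from $\lambda_1=1$, $\lambda_{n+1}>0$ and $1-2/K\ge1/2$. The right side above is also at most $1/K+4/K^2\le1$. Hence $\exp(-\sum_{t\le n}g_t/K)=\lambda_{n+1}\le T+1$, which is the second claim.
\end{proof}

We will use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever reaches $y>0$ with probability at most $1/y$.

\begin{lemma}\label{lem:viol}
Under (E3), with probability at least $1-5/K$, all $n\le T$ satisfy $\Delta_n\le2V_0+2hT+2K\ln(T+1)$.
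\end{lemma}

\begin{proof}
Write $u_t=v_t-b_t$ and $p_t=F(b_t)$. We have $|\hF_t(b_t)-p_t|\le6p_t/K+\delta_t$ and $|u_t|\le m(b_t)$. Hence
\begin{align*}
g_t&\le\big(u_t-\tfrac{13}K|u_t|\big)p_t+2|u_t|\,|\hF_t(b_t)-p_t|+2h\\
&\le u_tp_t-|u_t|p_t/K+2m(b_t)\delta_t+2h .
\end{align*}
Define $M_n=\sum_{t\le n}\big[u_t(p_t-x_t)-|u_t|p_t/K\big]$. Since $\Delta_n=-\sum_{t\le n}u_tx_t$, we get
\begin{equation}\label{eq:violsplit}
\Delta_n\le M_n-\sum_{t\le n}g_t+2\sum_{t\le T}m(b_t)\delta_t+2hT .
\end{equation}
Given the past and $v_t$, the outcome $x_t$ is Bernoulli$(p_t)$. For $y=-u_t/K$, the conditional expectation of $e^{y(x_t-p_t)}$ is at most
\[
\exp\big(p_t(e^y-1-y)\big)\le\exp(p_ty^2)\le\exp(p_t|u_t|/K^2).
\]
So $e^{M_n/K}$ is a supermartingale, and $\max_nM_n\le K\ln(T+1)$ except with probability $1/(T+1)\le1/K$. Insert this bound, Lemma~\ref{lem:dual} and (E3) into~\eqref{eq:violsplit}.
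\end{proof}

\section{Missing Proofs in Section~\ref{sec:full}}

\begin{lemma}\label{lem:conc}
Let $W_n$ be the sum of the first $n$ terms of an i.i.d.\ Bernoulli$(p)$ sequence. For $z\in(0,1]$ and $a>0$,
\[
\Pr[\exists n:W_n+a\le(1-z)np]\le e^{-2za},\qquad
\Pr[\exists n:W_n-a\ge(1+z)np]\le e^{-za}.
\]
\end{lemma}

\begin{proof}
A Bernoulli$(p)$ variable $x$ has $\E e^{yx}\le\exp(p(e^y-1))$. Also $e^{-2z}-1\le-2z(1-z)$ and $e^z-1\le z(1+z)$. Hence $\exp(2z[(1-z)np-W_n])$ and $\exp(z[W_n-(1+z)np])$ are supermartingales. Apply Ville's inequality to each.
\end{proof}

\begin{lemma}\label{lem:fullest}
The estimator~\eqref{eq:fullest} is $(V_0+1,V_0)$-accurate for $V_0=1+K(1+3\ln T)(1+\ln T)$.
\end{lemma}

\begin{proof}
Let $W_n(b)=\sum_{t\le n}\one\{d_t\le b\}$. We have $Z_1=0$. For $z\in(0,1)$, the event $Z_{n+1}(b)>z$ implies $W_n(b)+K<(1-z)nF(b)$. By Lemma~\ref{lem:conc} it has probability at most $e^{-2zK}$. Integrating over $z$ gives (E1).

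Now apply Lemma~\ref{lem:conc} with $z=1/K$ and $a=3K\ln T$ to each of the $|G|\le2T/K+1\le T$ bids. Except with probability $2/T^2$, we have $|W_n(b)-nF(b)|\le nF(b)/K+a$ for all $n$ and all $b\in G$. Truncation at $1$ cannot increase the error, so on this event $\delta_{n+1}\le(K+a)/n$ for $n\ge1$. Since $\delta_1\le1$, we get $\sum_t\delta_t\le V_0$. This gives (E3) because $m\le1$. It gives (E2) because $\sum_t\delta_t\le T$ always.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:bandit}}\label{app:bandit}

Here $W_n$ is as in Lemma~\ref{lem:conc}, and $\hp_n$ is given by~\eqref{eq:index}. Note that $\eta_i\le1/2$ for all $i\le I$, and that $\eta_I>1/4$.

\begin{lemma}\label{lem:optimism}
If $p>0$, then $\E\sup_n(1-\hp_n/p)^+\le1/K$.
\end{lemma}

\begin{proof}
Suppose the supremum exceeds $z\in(0,1)$. Then some $i$ and $n\ge1$ satisfy
\[
W_n+a_i<(1-z)(1-\eta_i)np\le(1-\eta_i-z/2)np .
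\]
By Lemma~\ref{lem:conc} and $\eta_ia_i=i+1$, this has probability at most $\sum_ie^{-2(i+1)}e^{-za_i}$. Integrating over $z$ bounds the expectation by
\[
\sum_{i=0}^I\frac{e^{-2(i+1)}}{a_i}\le\frac1K\sum_{i\ge0}2^ie^{-2(i+1)}\le\frac1K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:error}
Let $D_n=(|\hp_n-p|-6p/K)^+$, and let $\|\cdot\|$ be the $L^2$ norm. Uniformly in $p\in[0,1]$,
\[
\Big\|\sum_{n=0}^{T-1}D_n\Big\|=O(K+\log^2T).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\sum_n\|D_n\|$, and $D_0\le1$. For $n\ge1$ let $\xi_n=|W_n/n-p|$, so that $\|\xi_n\|\le\sqrt{p/n}$. We have $\hp_n\ge W_n/n$ and $1/(1-\eta_i)\le1+2\eta_i\le2$. Therefore
\begin{equation}\label{eq:idxerr}
|\hp_n-p|\le2\big(\xi_n+\eta_ip+a_i/n\big)\qquad\text{for every }0\le i\le I .
\end{equation}
We choose $i$ according to the expected number of wins.

\paragraph{Case 1: $np<4$.}
Take $i=I$. Then $\|\xi_n\|\le2/n$, $\eta_Ip\le2/n$ and $a_I\le4\log K$. So $\|D_n\|\le8(1+\log K)/n$. These terms sum to $O(\log^2T)$.

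\paragraph{Case 2: $4\le np\le K^2$.}
Put $y=\sqrt{np}\in[2,K]$ and take $i=\lfloor\log(K/y)\rfloor\in\{0,\dots,I\}$. Then $1/(2y)<\eta_i\le1/y$. Thus $\|\xi_n\|\le p/y$, $\eta_ip\le p/y$ and $a_i/n\le2(i+1)p/y$. By~\eqref{eq:idxerr},
\[
\|D_n\|\le8\sqrt{p/n}\,\log\big(2K/\sqrt{np}\big).
\]
The right side decreases in $n$ on $(0,K^2/p]$, so its sum is at most its integral over that interval. Substituting $n=y^2/p$, the integral equals $16\int_0^K\log(2K/y)\,dy\le40K$.

\paragraph{Case 3: $np>K^2$.}
Take $i=0$. Then $\eta_0p=p/K$ and $a_0/n=K/n<p/K$. By~\eqref{eq:idxerr},
\[
D_n\le2(\xi_n-p/K)^+\le2\xi_n^3K^2/p^2 .
\]
Expand $\E(W_n-np)^6$ and group the terms by which of the six indices coincide. Only the $41$ partitions of a six-element set without singletons contribute, and each has at most three blocks. Every centered Bernoulli moment of order at least two has absolute value at most $p$. As $np\ge1$, it follows that $\E(W_n-np)^6\le41(np)^3$. Hence $\|D_n\|\le14K^2p^{-1/2}n^{-3/2}$. Since $\sum_{n>x}n^{-3/2}\le3x^{-1/2}$ for $x\ge1$, these terms sum to at most $42K$.
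\end{proof}

\section{Missing Proofs in Section~\ref{sec:tradeoff}}\label{app:tradeoff}

\subsection{Analysis of Algorithm~\ref{alg:save}}

\begin{lemma}\label{lem:save}
Let $\beta=\beta(F,H)>0$ and $\ell=\log(4/\beta)$. In a saving round, the gain $(v_t-b_t)x_t$ lies in $[0,1]$ and has mean at least $\beta/(8\ell^2)$.
\end{lemma}

\begin{proof}
The gain lies in $[0,1]$ because $b_t\le v_t$. Let $U(v)=\max_{b\in[0,v]}(v-b)F(b)$. Suppose $U(v)>\beta/2$, and let $b$ be a maximizer. Choose $j\ge1$ with $2^{-j}<v-b\le2^{1-j}$. Then $2^{1-j}>\beta/2$, so $j<\ell$. This $j$ is therefore drawn with probability at least $1/(2\ell^2)$. Its bid exceeds $b$, so its expected gain is at least $2^{-j}F(b)\ge U(v)/2$. The claim follows from $\E[U(v)\one\{U(v)>\beta/2\}]\ge\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\sigma\le T$ be the number of saving rounds. During these rounds $\Delta_n\le0$. Afterwards $\Delta_n\le\Delta_\sigma+B(K)\le V$ for the selected $K$. The later rounds are independent of the saving rounds. By Theorem~\ref{thm:full} or~\ref{thm:bandit}, their conditional regret is $O(T/K)=O(\sigma)$. Hence $\Reg_T=O(\E\sigma)$.

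Now fix any admissible $K$. If $B(K)\le V$, then $\sigma\le\lceil T/K\rceil$. If $\beta>0$, extend the saving gains to an infinite i.i.d.\ sequence, and let $\sigma'$ be the first time their sum reaches $B(K)$. Then $\sigma\le\lceil T/K\rceil+\sigma'$. Wald's identity and Lemma~\ref{lem:save} give $\E\sigma'\le8\ell^2(B(K)+1)/\beta$. We conclude that
\begin{equation}\label{eq:oracle}
\Reg_T=\begin{cases}O(T/K)&\text{if }B(K)\le V,\\ O\big(T/K+B(K)\ell^2/\beta\big)&\text{if }\beta>0.\end{cases}
\end{equation}

For the first bound, write $Q=Q(V,\beta)\le3T^{1/(\mu+1)}$ and take $K=\lfloor Q/\log^4T\rfloor$. If $K<20$, the trivial bound $\Reg_T\le T$ suffices. Otherwise $K$ is admissible, $T/K=O(T\log^4T/Q)$, and
\[
B(K)=O(K^\mu\log^3T)=O(Q^\mu/\log T).
\]
One of the last two terms of $Q$ is at least $Q/3$. If $V^{1/\mu}\ge Q/3$, then $B(K)\le V$ because $T$ is large. If $(\beta T)^{1/(\mu+1)}\ge Q/3$, then $\ell=O(\log T)$ and $B(K)\ell^2/\beta=O(T\log T/Q)$. In both cases~\eqref{eq:oracle} gives the claim.

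For the second bound, take $K=\lfloor(\beta T)^{1/3}/\ell\rfloor$. Since $\beta\ge T^{-1/2}$ and $T$ is large, $K$ is admissible and $K\ge\log^2T$. Moreover $2T/K^3\le16\ell^3/\beta$, so $B(K)=O(K^2\ell)$. As $K^3\ell^3\le\beta T$, we get $B(K)\ell^2/\beta=O(T/K)$. By~\eqref{eq:oracle}, the regret is $O(T/K)=O(T^{2/3}\beta^{-1/3}\ell)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

The value is always $1/2$. Put $w=1/2+2q\le3/4$. For a CDF $F$ define
\[
L_F(b)=\frac12F(b)+\frac1{4q}\Big(\frac12-b\Big)F(b)=\frac{(w-b)F(b)}{4q}.
\]
The quantity to be bounded from below is
\begin{equation}\label{eq:phi}
\Phi(F):=\Reg_T+\frac{\E\Delta_T}{4q}=T\cdot\opt-\E\sum_{t\le T}L_F(b_t).
\end{equation}
All our distributions have $F(1/2+q)=1$. In particular, $L_F(1/2+q)=1/4$, and $L_F\le1/4$ on $[1/2+q,1]$.

\begin{lemma}\label{lem:mix}
Suppose $F(1/2+q)=1$ and $L_F(c)=(1+\eps)/4$ for some $c\in[0,1/4]$ and $\eps\in[0,1]$. Then $\beta(F,H)\ge q/2$ and $\opt\ge1/4+\eps/12$.
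\end{lemma}

\begin{proof}
The bid $c$ has expected margin
\[
\gamma=(1/2-c)F(c)=\frac{1/2-c}{w-c}\,(1+\eps)q\in[q/2,2q].
\]
This proves the first claim. The bid $1/2+q$ has expected margin $-q$. Bid $c$ with probability $q/(q+\gamma)\ge1/3$, and $1/2+q$ otherwise. This law has expected margin zero. So it is feasible, and its reward equals its average of $L_F$, which is at least $1/4+\eps/12$.
\end{proof}

Below we use the chain rule for relative entropy, the bound $\mathrm{KL}\le\chi^2$, and Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$; see~\cite[Chapters 14 and 15]{LS}.

\begin{proof}[Proof of Proposition~\ref{prop:lower} for full feedback]
Let $\eps=1/(36\sqrt{qT})\le1/36$. Define two distributions supported on $\{0,1/4,1/2+q\}$ by
\[
F_\pm(0)=\frac{(1\pm\eps)q}{w},\qquad F_\pm(1/4)=\frac{q}{w-1/4}.
\]
Since $w/(w-1/4)\ge3/2$, the atoms at $0$ and $1/4$ have mass at least $q/(4w)$ in both. The two distributions differ by $2\eps q/w$ at each of these atoms and agree at the third. So one sample has relative entropy at most $32\eps^2q/w\le64\eps^2q$. The laws of the two runs are therefore within total variation distance $\sqrt{32\eps^2qT}\le1/6$.

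We have $L_{F_\pm}\le(1\pm\eps)/4$ on $[0,1/4)$, and $L_{F_\pm}\le1/4$ on $[1/4,1]$. Apply Lemma~\ref{lem:mix} to $F_+$ at $c=0$, where $L_{F_+}=(1+\eps)/4$, and to $F_-$ at $c=1/4$, where $L_{F_-}=1/4$. Both instances have slack at least $q/2$. If $S$ counts the bids below $1/4$, then~\eqref{eq:phi} gives
\[
\Phi(F_+)\ge\frac\eps4\Big(\frac T3-\E_+S\Big),\qquad\Phi(F_-)\ge\frac\eps4\,\E_-S .
\]
Since $\E_+S-\E_-S\le T/6$, the sum of the two is at least $\eps T/24$. One of them is at least $\eps T/48=c_0T/\sqrt{qT}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for bandit feedback]
Let $F_0(b)=q/(w-b)$ on $[0,1/2+q]$, and $F_0(b)=1$ for larger $b$. Then $L_{F_0}\le1/4$ everywhere. Put $N=\lceil12(qT)^{1/3}\rceil$, so that $12\le N\le13(qT)^{1/3}$, and put $c_k=k/(4N)$. For $1\le k\le N$, let $F_k$ equal $F_0(c_k)$ on $[c_{k-1},c_k)$ and $F_0$ elsewhere. Each $F_k$ is a CDF. Define
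\[
\eps_k=\frac{c_k-c_{k-1}}{w-c_k}\in\Big[\frac1{4N},\frac1N\Big].
\]
On $[c_{k-1},c_k)$ we have $L_{F_k}\le L_{F_k}(c_{k-1})=(1+\eps_k)/4$, and elsewhere $L_{F_k}\le1/4$. Let $S_k$ count the bids in $[c_{k-1},c_k)$. By Lemma~\ref{lem:mix} and~\eqref{eq:phi}, the instance $F_k$ has slack at least $q/2$, and
\begin{equation}\label{eq:phik}
\Phi(F_k)\ge\frac{\eps_k}4\Big(\frac T3-\E_kS_k\Big).
\end{equation}

Choose $k$ with $\E_0S_k\le T/N$. For $b\in[c_{k-1},c_k)$ we have
\[
F_k(b)/(1+\eps_k)\le F_0(b)\le F_k(b)\le4q\le1/2 .
\]
So the relative entropy between the outcomes of this bid under $F_0$ and under $F_k$ is at most
\[
\frac{(F_k(b)-F_0(b))^2}{F_k(b)(1-F_k(b))}\le2\eps_k^2F_k(b)\le\frac{8q}{N^2}.
\]
For all other bids it is zero. By the chain rule, the relative entropy between the two runs is at most $8qT/N^3$. Their total variation distance is then at most $\sqrt{4qT/N^3}\le1/12$. Hence $\E_kS_k\le T/N+T/12\le T/6$. By~\eqref{eq:phik},
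\[
\Phi(F_k)\ge\frac{T}{96N}\ge\frac{c_0T}{(qT)^{1/3}}.\qedhere
\]
\end{proof}

\end{document}
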